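\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Limits of immortal K\"ahler--Ricci flows]{A short proof of Gromov--Hausdorff convergence for immortal K\"ahler--Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold with semiample canonical bundle, the normalized K\"ahler--Ricci flow converges in the Gromov--Hausdorff topology to the metric completion of the twisted K\"ahler--Einstein metric (Lee--Tosatti--Zhang), and this completion is homeomorphic to the canonical model (Sz\'ekelyhidi). We give a short proof of both statements. Beyond the standard a priori estimates for the flow, the tools are the maximum principle, integration by parts, and basic properties of plurisubharmonic functions. No RCD theory, tangent cones or $\mathcal L$-geodesics are used.
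\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$ with $K_X$ semiample. For every initial K\"ahler metric, the normalized K\"ahler--Ricci flow
\begin{equation}\label{flow}
\partial_t\omega=-\Ric(\omega)-\omega
\end{equation}
exists for all time \cite{TZ}. Let $\omega(t)$ be the solution with $\omega(0)=\omega_0$, and let $d_t$ be its distance function.

For $\ell$ sufficiently divisible, $|\ell K_X|$ defines a map $f:X\to Y\subset\mathbb P^N$ with connected fibers onto a normal projective variety of dimension $m$, the canonical model. Let $D\subsetneq Y$ be the subvariety formed by the singular points of $Y$ and the critical values of $f$. Put $Y^\circ=Y\setminus D$ and $X^\circ=f^{-1}(Y^\circ)$. The manifold $Y^\circ$ carries the twisted K\"ahler--Einstein metric $\omega_{\can}$ of Song--Tian \cite{ST12}. Let $(Z,d_{\can})$ be the metric completion of $(Y^\circ,\omega_{\can})$.

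\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(i)] $Z$ is compact, and $(X,d_t)\to(Z,d_{\can})$ in the Gromov--Hausdorff topology as $t\to\infty$.
\item[(ii)] The inclusion $Y^\circ\subset Y$ extends to a homeomorphism $Z\to Y$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Theorem \ref{main} was conjectured by Song--Tian \cite{ST07,ST17}. If $m=0$, then $e^t\omega(t)$ converges smoothly by Cao \cite{Cao}, so $X$ shrinks to a point. We assume $m>0$ from now on. The case $m=n$ is due to Song \cite{So} and B.~Wang \cite{WB}, and special collapsing cases to Song--Tian--Zhang \cite{STZ} and Li--Tosatti \cite{LT}.

In general, (ii) is due to Sz\'ekelyhidi \cite{Sz}. He shows that $Z$ is a non-collapsed RCD space, and then separates its points by the Donaldson--Sun method \cite{DS}, which uses tangent cones and H\"ormander's estimate.

The convergence (i) is the main theorem of Lee--Tosatti--Zhang \cite{LTZ}. Their proof starts from Sz\'ekelyhidi's theorem. It combines H\"older estimates obtained from Bergman kernels and Skoda division, quantitative stratification of RCD spaces, and an almost-avoidance principle for Perelman's $\mathcal L$-geodesics. Fong--Liu \cite{FL} gave a second proof of (i). They reduce the lower bound for $d_t$ to the problem of lifting Lipschitz functions from $Z$ to $X$ with almost the same Lipschitz constant. Their method also relies on the RCD structure of $Z$.

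\subsection*{What is new}
Our contribution is a short proof of both parts that needs no prior information about the metric space $Z$, not even its compactness. Its inputs are the published estimates (A)--(C) of Section \ref{sec:facts}. No result of \cite{Sz,LTZ,FL} is used. There are two new steps.

For (i), we bound $d_t$ from below by Lipschitz functions, as in \cite{FL}, but we construct them directly (Proposition \ref{lift}). We cut off a smoothed $d_{\can}$-distance function near $D$. This creates an error in the gradient which is small in $L^2$. Running the heat equation along the flow for a short time makes the error uniformly small on all of $X$.

For (ii), we use the same functions. The heat equation is essentially the linearization of \eqref{flow}, and the second-order error is uniformly bounded (Lemma \ref{linear}). So, in the limit, these functions and their negatives are uniformly approximated by upper semicontinuous functions on $Y$. They are therefore continuous on $Y$, and they separate the points of $Z$.

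We do not reprove the RCD property in \cite{Sz} or the H\"older estimates in \cite{LTZ}. They are not needed for Theorem \ref{main}.

\section{Conventions and quoted estimates}\label{sec:facts}

To $\omega=i g_{j\bar k}\,dz^j\wedge d\bar z^k$ we associate the Riemannian metric $g=2\omega(\cdot,J\cdot)$. Other conventions multiply all distances by one constant. For real $u$ we then have $\Delta u=g^{j\bar k}u_{j\bar k}$ and $|\nabla u|^2=g^{j\bar k}u_ju_{\bar k}$, and \eqref{flow} reads $\partial_tg=-2\Ric(g)-g$. Put $\Box=\partial_t-\Delta$. Along any solution of \eqref{flow}, the Ricci term in Bochner's formula cancels, leaving
\begin{equation}\label{bochner}
\Box|\nabla u|^2=|\nabla u|^2+2\langle\nabla\Box u,\nabla u\rangle-2|\nabla^2u|^2 .
\end{equation}
In a unitary frame, $2|\nabla^2u|^2=\sum|u_{jk}|^2+\sum|u_{j\bar k}|^2$. We write $|\partial\bar\partial u|^2$ for the last sum.

Let $\omega_{FS}=\ddb\log|\xi|^2$ in homogeneous coordinates $\xi$ on $\mathbb P^N$, and set
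\[
\theta=\tfrac1\ell f^*\omega_{FS}\ge0,\qquad \theta_t=e^{-t}\omega_0+(1-e^{-t})\theta .
\]
Then $[\omega(t)]=[\theta_t]$. Put $V_t=\int_X\omega(t)^n$ and $\mu_t=\omega(t)^n/V_t$. We identify functions and forms on $Y$ or $Y^\circ$ with their pullbacks by $f$. For $p,q\in X^\circ$ we write $d_{\can}(p,q)$ for $d_{\can}(f(p),f(q))$.

We use the following known facts. Part (i) needs only (A) and (B).

\medskip\noindent\textbf{(A) Local convergence.}
\emph{On each compact $K\subset X^\circ$, $\omega(t)\to\omega_{\can}$ uniformly. Moreover, for each $\ve>0$ we have $\omega_{\can}\le(1+\ve)\omega(t)$ on $K$ for all large $t$.}

For $m=n$ see \cite{Ts,TZ}. For $m<n$ see Tosatti--Weinkove--Yang \cite[Theorem 1.2(i) and its proof in \S3.3]{TWY}. They show that $\omega(t)-(1-e^{-t})\omega_{\can}-e^{-t}\omega_{\rm SRF}$ tends to zero uniformly on $K$ in the norm of $\omega(t)$. Here $\omega_{\rm SRF}$ is a fixed smooth form on $X^\circ$ that is positive along the fibers. Thus $\omega_{\rm SRF}\ge-C_K\omega_{\can}$ on $K$, which gives the stated inequality.

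\medskip\noindent\textbf{(B) Volume and diameter.}
\emph{There are $C,\alpha>0$ such that for all $t\ge0$, $x\in X$ and $0<r\le1$,}
\[
\mu_t\le C\mu_0,\qquad \operatorname{diam}(X,d_t)\le C,\qquad \mu_t(B_{d_t}(x,r))\ge C^{-1}r^\alpha .
\]
The first bound is due to Song--Tian \cite[\S2]{ST16}. The other two are in Guo--Phong--Song--Sturm \cite[Theorem 2.2]{GPSS}; the diameter bound was first proved by Jian--Song \cite{JS}.

\medskip\noindent\textbf{(C) Schwarz lemma and potentials.}
\emph{We have $\theta\le C\omega(t)$ for all $t\ge 0$. One can write $\omega(t)=\theta_t+\ddb\varphi_t$ so that $\varphi_t\to\varphi_{\can}$ in $L^1(X)$, where $\varphi_{\can}$ is a continuous function on $Y$.}

For the inequality see \cite[Proposition 2.2]{ST16} and \cite[(3.4)]{ToZ}. For the convergence see \cite{ST12} and \cite[Lemma 3.1]{TWY}, or \cite{Ts,TZ} when $m=n$. The function $\varphi_{\can}$ is the potential of $\omega_{\can}$. It solves a Monge--Amp\`ere equation on $Y$ with density in $L^p$ for some $p>1$ \cite{ST12}, and is continuous by \cite{EGZ,DZ,CGZ}.

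\medskip
We record one consequence of (A). Suppose $h\in C^\infty(Y^\circ)$ is constant outside a compact set, so that its pullback extends smoothly to $X$. The forms $\pm\ddb h$ and $i\partial h\wedge\bar\partial h$ are compactly supported and bounded by a multiple of $\omega_{\can}$. Hence there is $B=B(h)>0$ such that
\begin{equation}\label{test}
\pm\ddb h\le B\,\omega(t)\quad\text{and}\quad|\nabla h|_{g(t)}^2\le B\qquad\text{on $X$, for all large $t$.}
\end{equation}

\section{Heat flow and cutoff functions}

For $t\ge T$, let $P_{T,t}h$ be the value at time $t$ of the solution of $\Box u=0$ with $u(T)=h$. By the maximum principle, the linear operator $P_{T,t}$ preserves order and constants, and so extends to $C^0(X)$.

The next lemma consists of the Bakry--\'Emery gradient estimate and a consequence of F.-Y.~Wang's Harnack inequality \cite{WF}. The arguments are standard; see \cite{BGL}, and \cite{LL,CT} for evolving metrics.

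\begin{lemma}\label{heat}
Let $T\ge0$, $0<\tau\le1$ and $P=P_{T,T+\tau}$.
\begin{enumerate}
\item[(a)] For smooth $h$, we have $|\nabla Ph|_{g(T+\tau)}\le e^{\tau/2}P\big(|\nabla h|_{g(T)}\big)$.
\item[(b)] For continuous $b\ge0$, we have $\sup_XPb\le C_\tau\|b\|_{L^2(\mu_T)}$, with $C_\tau$ independent of $T$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u=P_{T,t}h$ and $W=e^{T-t}|\nabla u|^2$. By \eqref{bochner}, $\Box W=-2e^{T-t}|\nabla^2u|^2$. Also $|\nabla W|^2\le4We^{T-t}|\nabla^2u|^2$. Hence for $\kappa>0$,
\[
\Box\sqrt{W+\kappa}=\frac{\Box W}{2(W+\kappa)^{1/2}}+\frac{|\nabla W|^2}{4(W+\kappa)^{3/2}}\le0 .
\]
Apply the maximum principle and let $\kappa\to0$.

(b) By uniform approximation we may assume that $b$ is smooth and positive. For $a\in[1,2]$ put
\[
v=P_{T,t}(b^a),\qquad Q=\frac{|\nabla v|^2}{v},\qquad E=a\,\partial_av-v\log v,\qquad \sigma=1-e^{T-t}.
\]
Then $\Box E=Q$, and \eqref{bochner} gives $\Box Q=Q-2v|\nabla^2\log v|^2\le Q$. Since $\sigma'+\sigma=1$, we get $\Box(\sigma Q-E)\le0$. Both $\sigma Q$ and $E$ vanish at $t=T$, so $\sigma Q\le E$. For $F=a^{-1}\log v$, this says
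\[
\partial_aF\ge\sigma|\nabla F|^2 .
\]
Now fix $t=T+\tau$ and $x,y\in X$. Let $\gamma:[1,2]\to X$ be a $g(t)$-geodesic from $x$ to $y$ of speed $d=d_t(x,y)$. Then
\[
\frac{d}{da}F(a,\gamma(a))\ge\sigma|\nabla F|^2-d\,|\nabla F|\ge-\frac{d^2}{4\sigma}.
\]
Integrating over $[1,2]$ gives Wang's inequality
\begin{equation}\label{harnack}
(Pb)(x)^2\le e^{d_t(x,y)^2/(2\sigma)}\,P(b^2)(y).
\end{equation}

The scalar curvature $R=\operatorname{tr}_\omega\Ric(\omega)$ satisfies $(\Box+1)(R+n)=|\Ric(\omega)+\omega|^2\ge0$. So $R+n\ge-C_0$ for all time. For a positive solution $v$ of $\Box v=0$, it follows that
\[
\frac d{dt}\int_Xv\,\omega^n=-\int_X(R+n)\,v\,\omega^n\le C_0\int_Xv\,\omega^n .
\]
Also $e^{nt}V_t=\int_X(\omega_0+(e^t-1)\theta)^n$ is nondecreasing. Therefore
\[
\int_XP(b^2)\,d\mu_{T+\tau}\le e^{(C_0+n)\tau}\int_Xb^2\,d\mu_T .
\]
To conclude, use the diameter bound (B) in \eqref{harnack} and integrate in $y$ against $\mu_{T+\tau}$.
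\end{proof}

We also need the usual logarithmic cutoff functions, with an energy bound that is uniform in $t$.

\begin{lemma}\label{cutoff}
There are functions $\eta_\ve\in C_c^\infty(Y^\circ)$, $\ve>0$, with $0\le\eta_\ve\le1$, such that $\eta_\ve=1$ on any given compact subset of $Y^\circ$ once $\ve$ is small, and
\[
\int_X|\nabla\eta_\ve|^2_{g(t)}\,d\mu_t\le C_1\ve\qquad\text{for all }t\ge1,
\]
with $C_1$ independent of $\ve$ and $t$.
\end{lemma}

\begin{proof}
Write $D\subset\mathbb P^N$ as the common zero set of finitely many homogeneous polynomials $G_j$ of the same degree $k$. The function $\lambda=\log\big(\sum_j|G_j(\xi)|^2/|\xi|^{2k}\big)$ is smooth off $D$ and tends to $-\infty$ at $D$. On $X^\circ$ it satisfies $\ddb\lambda\ge-k\ell\,\theta$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-3]$, $\chi=1$ on $[-1,\infty)$ and $0\le\chi'\le1$. Put $\eta=\eta_\ve=\chi(\ve\lambda)$ and $\omega=\omega(t)$. By $(\chi')^2\le\chi'$ and Stokes' theorem,
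\begin{align*}
\frac1n\int_X|\nabla\eta|^2\omega^n
&\le\ve\int_Xi\partial\eta\wedge\bar\partial\lambda\wedge\omega^{n-1}\\
&=-\ve\int_X\eta\,\ddb\lambda\wedge\omega^{n-1}
\le\ve k\ell\int_X\theta\wedge\omega^{n-1}.
\end{align*}
For $t\ge1$ we have $\theta\le2\theta_t$, so the last integral is at most $2V_t$.
\end{proof}

\section{Gromov--Hausdorff convergence}

\begin{proposition}\label{lift}
Let $p,q\in X^\circ$ and $\delta>0$. There are $h\in C_c^\infty(Y^\circ)$ and $\tau\in(0,1]$ such that, for all large $t$, the function $u_t=P_{t-\tau,t}\,h$ satisfies
\[
u_t(p)-u_t(q)\ge d_{\can}(p,q)-\delta\qquad\text{and}\qquad\sup_X|\nabla u_t|_{g(t)}\le1+\delta .
\]
\end{proposition}

\begin{proof}
Let $L=d_{\can}(p,q)$. On any Riemannian manifold, a $1$-Lipschitz function is a uniform limit of smooth functions whose Lipschitz constants are at most $1+o(1)$; see \cite{AFLR}. Apply this to $\max\{L-d_{\can}(f(p),\cdot),0\}$ on $Y^\circ$, then add a small constant and rescale. We obtain $\rho\in C^\infty(Y^\circ)$ and $M>0$ with
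\[
0\le\rho\le M,\qquad i\partial\rho\wedge\bar\partial\rho\le\omega_{\can},\qquad\rho(p)-\rho(q)\ge L-\delta/2 .
\]
We will take $h=\eta_\ve\rho$, choosing first $\tau$, then $\ve$, and then $T=t-\tau$ large.

\emph{The values at $p$ and $q$.} Fix $\zeta\in C_c^\infty(Y^\circ)$ with $0\le\zeta\le1$ and $\zeta(p)=\zeta(q)=1$. Put
\[
h_-=\zeta\rho,\qquad h_+=\zeta\rho+M(1-\zeta).
\]
These functions do not depend on $\ve$, and they agree with $\rho$ at $p$ and $q$. For small $\ve$ we have $\zeta\le\eta_\ve\le1$, so $h_-\le h\le h_+$. By \eqref{test} there is a constant $A$ with $|\Delta h_\pm|\le A$ on $X$ at all large times. For large $T$ the maximum principle gives
\[
h_--A\tau\le P_{T,T+\tau}h\le h_++A\tau .
\]
Thus $u_t(p)-u_t(q)\ge L-\delta/2-2A\tau$. Fix $\tau\in(0,1]$ with $2A\tau\le\delta/2$ and $e^{\tau/2}<1+\delta$. This gives the first inequality.

\emph{The gradient.} By (A), once $T$ is large in terms of $\ve$, we have $|\nabla\rho|_{g(T)}\le1+\ve$ on the support of $\eta_\ve$. So on all of $X$,
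\[
|\nabla h|_{g(T)}\le1+\ve+M|\nabla\eta_\ve|_{g(T)} .
\]
Apply Lemma \ref{heat}(a), then Lemma \ref{heat}(b) with $b=|\nabla\eta_\ve|_{g(T)}$, and then Lemma \ref{cutoff}. We get
\[
\sup_X|\nabla u_t|_{g(t)}\le e^{\tau/2}\big(1+\ve+MC_\tau\sqrt{C_1\ve}\,\big).
\]
Since $\tau$ is already fixed, the right side is at most $1+\delta$ for small $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We first show that
\begin{equation}\label{pointwise}
\lim_{t\to\infty}d_t(p,q)=d_{\can}(p,q)\qquad\text{for all }p,q\in X^\circ .
\end{equation}
For every $\delta>0$, Proposition \ref{lift} gives $d_{\can}(p,q)-\delta\le(1+\delta)\,d_t(p,q)$ for large $t$. So $\liminf d_t(p,q)\ge d_{\can}(p,q)$.

Conversely, let $\gamma$ be a piecewise smooth path in $Y^\circ$ from $f(p)$ to $f(q)$. The map $f:X^\circ\to Y^\circ$ is a proper submersion with connected fibers. So we can lift $\gamma$ to a path starting at $p$, and continue it to $q$ inside the fiber over $f(q)$. By (A), the $g(t)$-length of this fixed path tends to the length of $\gamma$. So $\limsup d_t(p,q)\le d_{\can}(p,q)$, which proves \eqref{pointwise}.

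The rest is the usual comparison of finite nets (cf.\ \cite[\S4.1]{LTZ}). Fix $r\in(0,1]$. Since $X\setminus X^\circ$ has measure zero and $\mu_t\le C\mu_0$, there is a compact $K\subset X^\circ$ with $\mu_t(X\setminus K)<C^{-1}r^\alpha$ for all $t$. By (B), every $d_t$-ball of radius $r$ meets $K$. By (A), $\omega(t)\le C'\omega_0$ on a neighborhood of $K$, with $C'$ independent of $t$. Hence there is a finite set $S\subset K$ that is $2r$-dense in $(X,d_t)$ for every $t$.

For $p\in X^\circ$, let $t\to\infty$ in the inequality $\min_{q\in S}d_t(p,q)\le2r$. By \eqref{pointwise}, $f(S)$ is $2r$-dense in $Y^\circ$, and hence in $Z$. As $r$ is arbitrary, the complete space $Z$ is totally bounded, so it is compact. Finally,
\[
d_{GH}\big((X,d_t),(Z,d_{\can})\big)\le4r+\max_{p,q\in S}|d_t(p,q)-d_{\can}(p,q)| .
\]
Let $t\to\infty$ using \eqref{pointwise}, and then let $r\to0$.
\end{proof}

\section{The limit is homeomorphic to the canonical model}

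The next lemma shows that a small multiple of $P_{T,t}h$, of either sign, is an $\omega(t)$-plurisubharmonic function up to a quadratic error. The inequality for $w-|\nabla v|^2$ in its proof is a case of Berman's evolution equation for the geodesic curvature of a family of K\"ahler--Ricci flows \cite{Be}, the parabolic version of Schumacher's formula \cite{Sch}.

\begin{lemma}\label{linear}
Let $h\in C^\infty(X)$ satisfy $\pm\ddb h\le B\omega(T)$ and $|\nabla h|^2_{g(T)}\le B$. For $|s|\le1/(2B)$ and $t\ge T$ there is $\phi_s(t)\in C^\infty(X)$ with $\omega(t)+\ddb\phi_s(t)>0$ and
\[
-Bs^2\le\phi_s(t)-s\,e^{T-t}P_{T,t}h\le0 .
\]
\end{lemma}

\begin{proof}
The form $\omega(T)+s\,\ddb h$ is at least $\frac12\omega(T)$, so it is K\"ahler. The solution of \eqref{flow} starting from it at time $T$ exists for all $t\ge T$ by \cite{TZ}. This solution is $\omega(t)+\ddb\phi_s(t)$, where
\[
\partial_t\phi_s=\log\frac{(\omega(t)+\ddb\phi_s)^n}{\omega(t)^n}-\phi_s,\qquad\phi_s(T)=sh .
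\]
We have $\phi_0=0$. Solutions of this parabolic equation depend smoothly on their initial data, so we may set $v=\partial_s\phi_s$ and $w=\partial_s^2\phi_s$. In the rest of the proof, $\Box$ and all norms refer to the perturbed flow. Differentiating in $s$ gives
\[
(\Box+1)v=0,\quad v(T)=h;\qquad(\Box+1)w=-|\partial\bar\partial v|^2,\quad w(T)=0 .
\]
In particular $w\le0$, and $v=e^{T-t}P_{T,t}h$ when $s=0$. By \eqref{bochner},
\[
(\Box+1)\big(w-|\nabla v|^2\big)=2|\nabla^2v|^2-|\partial\bar\partial v|^2\ge0 .
\]
At time $T$ we have $w-|\nabla v|^2\ge-2B$, and the maximum principle preserves this bound. Thus $-2B\le\partial_s^2\phi_s\le0$. The lemma follows from Taylor's formula at $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By (A) and (C), $\omega_{FS}\le C\ell\,\omega_{\can}$ on $Y^\circ$. So the inclusion $Y^\circ\to Y\subset\mathbb P^N$ is Lipschitz and extends to a continuous map $\Phi:Z\to Y$. Its image is compact and contains $Y^\circ$, so $\Phi$ is onto. Since $Z$ is compact, it remains to prove that $\Phi$ is injective.

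Suppose that $\Phi(z)=\Phi(z')$ and $d_{\can}(z,z')=10c>0$. Choose $p_k,q_k\in X^\circ$ with $f(p_k)\to z$ and $f(q_k)\to z'$ in $Z$, with every term within distance $c/2$ of its limit. After passing to a subsequence, $p_k\to p_\infty$ and $q_k\to q_\infty$ in $X$. Then
\[
f(p_\infty)=\Phi(z)=\Phi(z')=f(q_\infty).
\]

\emph{A function that separates $z$ and $z'$.} Apply Proposition \ref{lift} to $p_1,q_1$ with $\delta=\min\{1,c\}$, obtaining $h$, $\tau$ and $u_t$. For large $t$, the functions $u_t$ are bounded by $\sup|h|$ and are $2$-Lipschitz for $d_t$. By (A) and the Arzel\`a--Ascoli theorem, $u_{t_j}\to u$ locally uniformly on $X^\circ$ along some sequence $t_j\to\infty$. By \eqref{pointwise}, $u$ is $2$-Lipschitz for $d_{\can}$. We have $u(p_1)-u(q_1)\ge8c$, while $d_{\can}(p_1,p_k)\le c$ and $d_{\can}(q_1,q_k)\le c$. Hence
\begin{equation}\label{gap}
u(p_k)-u(q_k)\ge4c\qquad\text{for all }k.
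\end{equation}

\emph{Semicontinuous approximations of $\pm u$.} Take $B=B(h)$ from \eqref{test}, and fix $0<s\le1/(2B)$. For large $j$, Lemma \ref{linear} with $T=t_j-\tau$ gives functions $\phi^\pm_j$ such that $\varphi_{t_j}+\phi_j^\pm$ is $\theta_{t_j}$-psh and
\begin{equation}\label{approx}
-Bs^2\le\phi_j^\pm\mp se^{-\tau}u_{t_j}\le0 .
\end{equation}
By (C), the sequences $\varphi_{t_j}+\phi_j^\pm$ are bounded in $L^1(X)$. By the compactness theorem for psh functions, along a subsequence they converge in $L^1(X)$ to $\theta$-psh functions. Write these limits as $\varphi_{\can}+\psi_\pm$, so that $\phi^\pm_j\to\psi_\pm$ in $L^1(X)$.

Since $\varphi_{\can}$ is continuous, each $\psi_\pm$ is locally the sum of a psh function and a continuous function. In particular it is upper semicontinuous on $X$. We need three properties.

\begin{enumerate}
\item \emph{$\pm se^{-\tau}u\le\psi_\pm+Bs^2$ on $X^\circ$.} This holds almost everywhere by \eqref{approx}. It then holds everywhere on $X^\circ$, because $u$ is continuous and $\psi_\pm$ is upper semicontinuous.
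\item \emph{$\psi_++\psi_-\le0$ on $X$.} This holds almost everywhere by \eqref{approx}. It then holds everywhere, by the sub-mean value inequality on small balls.
\item \emph{$\psi_\pm$ is constant on each fiber of $f$.} Near a fiber, $\theta$ has a potential pulled back from $\mathbb P^N$. Adding it to $\varphi_{\can}+\psi_\pm$ gives a psh function near the fiber. The fiber is a compact connected analytic set, so this function is constant on it by the maximum principle. The potential and $\varphi_{\can}$ are also constant on the fiber.
\end{enumerate}

Now use \eqref{gap} and (1), then upper semicontinuity, then (3), and finally (2):
\begin{align*}
4c\,se^{-\tau}&\le\limsup_{k\to\infty}\big(\psi_+(p_k)+\psi_-(q_k)\big)+2Bs^2\\
&\le\psi_+(p_\infty)+\psi_-(q_\infty)+2Bs^2\\
&=\psi_+(p_\infty)+\psi_-(p_\infty)+2Bs^2\ \le\ 2Bs^2 .
\end{align*}
The constants $c$, $\tau$ and $B$ do not depend on $s$, so this is false for small $s>0$. Hence $\Phi$ is injective.
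\end{proof}

\end{document}
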